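\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Matching with Couples: A Short Proof of Stability in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashlagi, Braverman and Hassidim proved that a large random market with $n$ single
doctors and $O(n^{1-\epsilon})$ couples has a stable matching with high probability,
and that their Sorted Deferred Acceptance algorithm finds one. We give a short proof of
this theorem. We run deferred acceptance once without letting couples withdraw their
applications, and show that the applications made form a forest. With $m$ couples the
failure probability is $O(m/n)$, so the theorem extends to every sublinear number of
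couples.
\end{abstract}

\section{Introduction}

When every doctor in a labor market is single, the Deferred Acceptance algorithm of
\citet{GS} matches doctors to hospitals in a stable way. Couples, who rank pairs of
positions, remove this guarantee. A market with couples can lack a stable matching
\citep{Roth}, and deciding whether it has one is NP-complete \citep{Ronn}. Nevertheless,
clearinghouses that use the algorithm of \citet{RP} routinely find stable matchings.

Large random markets offer an explanation. \citet{KPR} showed that in a market with $n$
singles, short preference lists and $o(\sqrt n)$ couples, a stable matching exists with
probability tending to one. In that range the couples are unlikely to disturb one
another. \citet{ABH}, henceforth ABH, went beyond this range by choosing the order in
which couples enter the market. Assuming an excess of positions, they proved that their
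\emph{Sorted Deferred Acceptance} algorithm (SoDA) succeeds with high probability for
$O(n^{1-\epsilon})$ couples, even when $\epsilon$ decreases like
$\log\log n/\sqrt{\log n}$.\footnote{The journal version is \citet{ABHj}. Our statements,
comparisons and numbering refer to the 2010 version.}

We give a short, self-contained proof of their theorem, in the same model and for the
same algorithm. For a market with $m$ couples it shows:
\begin{enumerate}
\item SoDA finds a stable matching with probability $1-O(m/n)$, whatever the hospitals'
preferences and whatever the initial order of the couples.
\item In particular, a stable matching exists with probability tending to one whenever
$m=o(n)$.
\end{enumerate}
The range in the second statement cannot be extended to linear growth: ABH (Section 7)
exhibit markets with linearly many couples in which the probability that no stable
matching exists is bounded away from zero.

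The proof of ABH attaches to each couple an \emph{influence tree}, defined recursively
against an adversary with a budget of rejections. It bounds the sizes of these trees,
their self-intersections and their repeated intersections with each other. It then
bounds the components of a graph on the couples, excludes directed cycles in that graph,
and verifies that the adversary's budget was large enough. We replace this construction
with a single auxiliary process, which we call the \emph{rehearsal}, and a single event:
that the applications made in the rehearsal form a forest. We need no bound on the sizes
of the components of this forest.

Several ingredients come from earlier work. That rejection chains soon end at a vacancy
is central to both \citet{KPR} and ABH. The plan of ordering the couples so that none
evicts an earlier one, and of excluding cycles by a union bound, is that of ABH. The
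rehearsal resembles the cumulative offer process of \citet{HM}, and the ``pessimistic''
process that ABH use for their negative result. Preferences are revealed by the principle
of deferred decisions \citep{Knuth}. It is also familiar that the absence of cycles helps
stability; see \citet[Lemma 13]{KS} for one-to-one matching on a forest and \citet{Huang}
for a balancedness condition under complementarities. The labels in
Lemma~\ref{lem:forest} are a variant of the globally ranked pairs of \citet{ALMO}. Apart
from the basic properties of Deferred Acceptance, no result of these papers is used.

\section{Matching Markets with Couples}

\subsection{Model}

A market has a set $H$ of hospitals, $n$ single doctors, and $m$ couples of doctors
$c_1,\dots,c_m$. Hospital $h$ has a capacity $k_h\ge1$ and a strict ranking of all
doctors. Offered a set $D$ of doctors, it chooses the set $Ch_h(D)$ of the best $k_h$ of
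them, or all of them if there are fewer.

An \textbf{agent} is a single or a couple. Each agent has a preference list, whose items
we call \textbf{entries}. A single ranks all hospitals. A couple $(f,g)$ ranks all pairs
$(h,h')\in H\times H$, where the entry $(h,h')$ sends $f$ to $h$ and $g$ to $h'$. A
\textbf{matching} $\mu$ assigns each agent to an entry or leaves it unassigned, which is
the worst outcome. The set $\mu(h)$ of doctors sent to $h$ must have size at most $k_h$.

An entry \textbf{accepts} an agent under $\mu$ if, for each hospital $h$ of the entry,
the set $D$ of doctors that the entry sends to $h$ satisfies
$D\subseteq Ch_h(\mu(h)\cup D)$. Otherwise it \textbf{refuses} the agent. A matching is
\textbf{stable} if every agent is refused by all the entries it prefers to its
assignment. This covers the three kinds of blocks in ABH: a single with a hospital, a
couple with two hospitals, and a couple with one hospital.

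Let $\mu_0$ be the outcome of doctor-proposing Deferred Acceptance (DA) on the singles
alone. We use two standard facts. DA reads the list of a single $s$ only down to
$\mu_0(s)$. And every hospital $h$ that $s$ prefers to $\mu_0(s)$ holds, under $\mu_0$,
$k_h$ doctors that it prefers to $s$.

\subsection{The SoDA Algorithm}

SoDA begins with an arbitrary order of the couples and makes a sequence of
\textbf{passes}. A pass starts from $\mu_0$ and inserts the couples one at a time in the
current order, as follows.
\begin{enumerate}
\item[(i)] The couple $c$ being inserted goes down its list and takes the first entry
that accepts it. A hospital that is now over capacity \textbf{drops} its worst doctors.
\item[(ii)] Each dropped single continues down her list to the next hospital that accepts
her, which may in turn drop a doctor, and so on. An agent whose list runs out stays
unassigned.
\item[(iii)] If a member of a couple $c'$ is dropped, we say that $c$ \textbf{evicts}
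$c'$, and the pass stops. If $c'=c$, SoDA fails. Otherwise $c$ is moved to the place
immediately ahead of $c'$. SoDA fails if the new order has already been tried, and
otherwise starts a new pass.
\end{enumerate}
If a pass inserts all the couples without an eviction, SoDA outputs the resulting
matching.

\section{A Large Market Model}

In a \textbf{random market} the hospitals' rankings are fixed and arbitrary, and the
agents' lists are drawn independently using two distributions $Z=(z_h)$ and $Q=(q_h)$ on
$H$. Each successive entry of a single is drawn from $Z$, conditioned on differing from
her earlier entries. The list of a couple is drawn in the same way from $Q\times Q$.

\begin{definition}
Let $\lambda>1$ and $\kappa,\rho\ge1$. A random market is
\textbf{$(\lambda,\kappa,\rho)$-regular} if
\begin{enumerate}
\item $k_h\le\kappa$ for every hospital $h$;
\item $\sum_{h}k_h\ge\lambda n$;
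\item $z_h\le\rho z_{h'}$ and $q_h\le\rho q_{h'}$ for all hospitals $h,h'$.
\end{enumerate}
\end{definition}

A \emph{regular sequence} in the sense of ABH consists of such markets, with
$\lambda,\kappa,\rho$ fixed, $n\to\infty$ and $m=O(n^{1-\epsilon})$. Since there are more
positions than singles, $\mu_0$ assigns every single.

\section{Stability}

\begin{theorem}\label{thm:main}
For all $\lambda>1$ and $\kappa,\rho\ge 1$ there is a constant $A$ such that, in every
$(\lambda,\kappa,\rho)$-regular market with $n$ singles and $m$ couples, with probability
at least $1-Am/n$ SoDA outputs a stable matching from every initial order.
\end{theorem}

Theorem 2 of ABH is the case $m=O(n^{1-\epsilon})$. Their extension to slowly decreasing
$\epsilon(n)$ is covered as well, since all we need is $n^{-\epsilon(n)}\to0$.

\subsection{Intuition and Proof Sketch}

Consider the usual obstruction to stability. A couple takes $(h_1,h_2)$ and pushes a
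single $s$ out of $h_1$. She moves to $h_2$ and pushes out the other member of the
couple. In the graph that joins agents to the hospitals they apply to, this is a cycle.
We want to show that there are no cycles, but the graph depends on the order of
insertion.

The rehearsal removes this dependence. In it, a couple that loses one position moves on
but leaves its other application in place. Hospitals then only become harder to enter.
The proof has three parts.
\begin{enumerate}
\item[(i)] If the graph of the rehearsal is a forest, it contains every assignment made
in every pass. Its edges can be numbered so that the numbers increase along any chain of
drops, and this forces SoDA to succeed (Lemma~\ref{lem:forest}).
\item[(ii)] Vacancies are plentiful, so the activity set off by one couple dies out at a
geometric rate. It reaches two given hospitals with probability $O(1/|H|^2)$
(Lemmas~\ref{lem:step} and~\ref{lem:round}).
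\item[(iii)] There are at most $(m|H|)^k$ candidate cycles through $k$ couples, and each
has probability $O(1/|H|^2)^k$. The sum over $k$ is $O(m/n)$ (Lemma~\ref{lem:cycles}).
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}}

Write $N=|H|$. Then $n\le\kappa N$, and each hospital has probability between
$1/(\rho N)$ and $\rho/N$ under both $Z$ and $Q$. Fix the constants
\[
\sigma=\frac{\lambda-1}{2\lambda\kappa\rho},\qquad p=\frac{\sigma^2}{2},\qquad
\eta=\frac{p^3}{40\kappa\rho},
\]
and note that $p<1$ and $\eta\le(\lambda-1)/4$. The case $m=0$ is DA. By enlarging $A$ we
may therefore assume that $n$ is large enough that $\rho/N\le\sigma/2$.

\begin{definition}[Rehearsal]
Initially each single $s$ has made one application, to $\mu_0(s)$. Applications are never
withdrawn. At all times a hospital $h$ holds the best $k_h$ applications it has received
(all of them if there are fewer) and rejects the rest. Applications of the same doctor
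are ranked by arrival. An agent starts \textbf{waiting} whenever an application for its
latest entry is rejected.

\textbf{Round} $i$, for $i=1,\dots,m$, begins by declaring $c_i$ to be waiting, and lasts
until nobody is waiting. In each \textbf{step} of the round one waiting agent, the
\textbf{mover}, is chosen by a fixed rule. It stops waiting and applies to the next entry
on its list, with one application if it is a single and two if it is a couple. The
rehearsal is \textbf{aborted} as soon as its total number of steps reaches $\eta n$.
\end{definition}

The proof of Lemma~\ref{lem:step} shows that the mover always has a next entry. Let $G$
be the bipartite multigraph on agents and hospitals with one edge for each application,
including the initial ones and the rejected ones. Two parallel edges count as a cycle.

\begin{lemma}\label{lem:forest}
If the rehearsal is not aborted and $G$ is a forest, then SoDA outputs a stable matching
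from every initial order.
\end{lemma}

\begin{proof}
Call the last entry to which an agent applied in the rehearsal its \emph{final} entry.
Nobody is waiting at the end, so all applications for final entries are held. Since $G$
has no parallel edges, no couple has an entry $(h,h)$ at or above its final entry.

\emph{Passes stay inside $G$.} We claim that in a pass no agent is refused or dropped at
its final entry. Consider the first time this happens, to a doctor $d$ at a hospital $h$.
Up to that time no agent has gone past its final entry, so every doctor who has entered
$h$ also applied to $h$ in the rehearsal. Among them are $k_h$ doctors whom $h$ prefers
to $d$. Then $h$ could not have held the application of $d$ at the end of the rehearsal,
a contradiction. So every assignment made in a pass uses edges of $G$.

\emph{Labels.} Give the edges of $G$ real labels so that
\begin{itemize}
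\item at each hospital and each single, more preferred edges have strictly smaller
labels;
\item at each couple $c$, all edges have the same label $\ell(c)$.
\end{itemize}
To do so, root each tree and work outwards. When a vertex is reached, at most one of its
edges has a label, and the others can be labeled to meet the condition at that vertex.

\emph{SoDA does not fail.} Follow a chain of drops caused by inserting $c$. It starts on
an edge with label $\ell(c)$. A hospital drops a doctor only for a better one, and a
dropped single moves to a hospital that she likes less. So the labels strictly increase
along the chain, and
\[
c\text{ evicts }c'\quad\Longrightarrow\quad \ell(c)<\ell(c').
\]
In particular no couple evicts itself. When the order changes, $c$ takes the place of
$c'$ and all earlier places are untouched. The sequence of the couples' labels therefore
decreases lexicographically. No order is repeated, so some pass ends without an eviction.

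\emph{The output is stable.} In that pass, once $h$ holds $k_h$ doctors that it prefers
to a doctor $d$, it continues to do so. Suppose an agent prefers an entry $e$ to its
assignment. Then it was refused or dropped at $e$, in DA or in the pass, and $e$ is not
of the form $(h,h)$. At that time some hospital $h$ of $e$ held $k_h$ doctors better than
the one that $e$ sends there. This is still true at the end, so $e$ refuses the agent.
\end{proof}

It remains to bound the probability that the hypothesis of Lemma~\ref{lem:forest} fails.
We reveal each entry only when DA or the rehearsal reads it, and call everything revealed
so far the \emph{history}. Put $\gamma=\rho/(pN)$.

\begin{lemma}\label{lem:step}
Conditioned on any history before a step:
\begin{enumerate}
\item[(a)] the step causes no rejection with probability at least $p$;
\item[(b)] for $q\in\{1,2\}$, the probability that $q$ specified applications of the step
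go to specified hospitals is at most $\gamma^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $n+2\eta n\le\frac{\lambda+1}{2\lambda}\sum_hk_h$ applications are being held. So
at least $\frac{\lambda-1}{2\lambda}N$ positions are vacant, and at least
$\frac{\lambda-1}{2\lambda\kappa}N$ hospitals have a vacancy. These hospitals have mass
at least $\sigma$ under both $Z$ and $Q$. Call an entry \emph{open} if it is one such
hospital, or a pair of two distinct such hospitals. The open entries have mass at least
$\sigma\ge p$ under $Z$, and at least $\sigma(\sigma-\rho/N)\ge p$ under $Q\times Q$.

Every earlier entry of the mover contains a hospital that has rejected an application,
and such a hospital stays full. Hence the next entry is drawn from $Z$ or $Q\times Q$
conditioned on a set that includes all open entries. This conditioning does not decrease
the probability of an open entry, which gives (a). It multiplies the probability of any
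event by at most $1/p$, which gives (b).
\end{proof}

\begin{lemma}\label{lem:round}
There is a constant $b=b(\lambda,\kappa,\rho)$ such that, conditioned on any history
before a round:
\begin{enumerate}
\item[(a)] the expected number of steps in the round is at most $b$;
\item[(b)] for any hospitals $h,h'$, possibly equal, the probability that the round
contains an application to $h$ and another application to $h'$ is at most $b/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=1+p/4$. When $u$ singles and $v$ couples are waiting, define the potential
$\Psi=\alpha^u2^v$. It equals $2$ at the start of the round and is always at least $1$.
Let $R$ be the factor by which a step multiplies $\Psi$. We first show that, given the
history before the step,
\begin{equation}\label{eq:drift}
R\le2\qquad\text{and}\qquad \E R\le\theta:=1-p^2/10 .
\end{equation}
Call the step \emph{crowded} if it applies to a hospital that has received an application
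from a couple in an earlier step. There are at most $2\eta n$ such hospitals, so by
Lemma~\ref{lem:step}(b) this has probability at most $4\eta n\gamma\le p^2/10$. Each
application causes at most one rejection, and so makes at most one agent start waiting.
If the step is not crowded, that agent is a single or the mover itself. This gives the
following upper bounds on $R$:
\[
\begin{array}{l|ccc}
\text{mover} & \text{no rejection} & \text{not crowded} & \text{always}\\ \hline
\text{single} & 1/\alpha\le1-p/5 & 1 & 2\\
\text{couple} & 1/2 & \alpha & 2
\end{array}
\]
By Lemma~\ref{lem:step}(a), $\E R\le 1-p\cdot\frac p5+\frac{p^2}{10}$ for a single, and
$\E R\le\alpha-p\cdot\frac12+\frac{p^2}{10}$ for a couple. Both bounds are at most
$\theta$, which proves \eqref{eq:drift}.

The first $t$ steps of the round have $2t$ possible slots for applications. Choose
$j\in\{0,2\}$ of these slots and prescribe a hospital for each. We claim that
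\begin{equation}\label{eq:slots}
\Pr(\text{the round has at least $t$ steps and meets the prescriptions})
\le 2\,\theta^{\,t-j}(2\gamma)^j .
\end{equation}
Let $M_0=2$. Let $M_r$ be the value of $\Psi$ after step $r$ if the first $r$ steps take
place and meet their prescriptions, and let $M_r=0$ otherwise. If step $r$ has no
prescription, then $\E M_r\le\theta\,\E M_{r-1}$ by \eqref{eq:drift}. If it has $q\ge1$
prescriptions, then $\E M_r\le(2\gamma)^q\,\E M_{r-1}$, by Lemma~\ref{lem:step}(b) and
$R\le2$. At least $t-j$ steps have no prescription, and $M_t\ge1$ on the event in
\eqref{eq:slots}. The claim follows.

Taking $j=0$, the expected number of steps is at most $\sum_{t\ge1}2\theta^t$. For (b),
take $j=2$ and let $t$ be the step of the later of the two applications. The probability
in question is at most
\[
\sum_{t\ge1}(2t)^2\cdot2\theta^{\,t-2}(2\gamma)^2
=\frac1{N^2}\cdot\frac{32\rho^2}{p^2}\sum_{t\ge1}t^2\theta^{\,t-2}.
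\]
Both series converge, and their sums depend only on $p$.
\end{proof}

\begin{lemma}\label{lem:cycles}
The probability that $G$ contains a cycle is at most $2bm/N$.
\end{lemma}

\begin{proof}
Form $G'$ from $G$ by attaching every application made in round $i$ to $c_i$ instead of
to its mover. The initial edges are left as they are. Each mover of round $i$ is already
connected to $c_i$ in $G$ when it moves: either it is $c_i$, or it was rejected by a
hospital to which an earlier mover of the round applied. Adding the applications one at a
time, we see that $G$ and $G'$ have the same connected components. They also have the
same numbers of vertices and edges. So $G$ is a forest if and only if $G'$ is.

Singles are leaves of $G'$. A cycle in $G'$ therefore alternates between $k\ge1$ distinct
couples and $k$ distinct hospitals, and there are at most $(mN)^k$ such sequences. For
each couple $c_i$ on the cycle, round $i$ must contain two different applications to
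specified hospitals. These $k$ events concern distinct rounds. Applying
Lemma~\ref{lem:round}(b) to them in chronological order, they all occur with probability
at most $(b/N^2)^k$. We may assume $bm/N\le1/2$, since otherwise there is nothing to
prove. A cycle then exists with probability at most
\[
\sum_{k\ge1}(mN)^k\Big(\frac b{N^2}\Big)^k\le\frac{2bm}{N}.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:round}(a) and Markov's inequality, the rehearsal is aborted with
probability at most $bm/(\eta n)$. By Lemma~\ref{lem:cycles}, $G$ has a cycle with
probability at most $2b\kappa m/n$. Outside these two events Lemma~\ref{lem:forest}
applies, and Theorem~\ref{thm:main} follows. \qed

\section{Conclusion}

The main theorem of ABH follows from the fact that one run of deferred acceptance without
withdrawals is unlikely to close a cycle. The proof also identifies a good order: when
the couples are inserted by increasing label, the first pass succeeds. Complete
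preference lists are not essential. If lists are cut off at lengths fixed in advance, an
agent with no next entry simply does not wait in the rehearsal. Such an agent cannot
leave $G$ in a pass, and the bounds on $\Psi$ still hold.

Theorem~\ref{thm:main} also applies in the linear regime. With $\delta n$ couples, SoDA
fails with probability at most $A\delta$, uniformly in $n$. We have not tried to optimize
$A$, and we have not revisited the incentive results of ABH. The argument says nothing
about whether the probability that a stable matching exists is monotone in $\delta$, as
they conjectured.

\end{document}
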